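\documentclass[12pt,leqno,twoside,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\triangleright}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{\normalsize \sc Pointed Hopf Algebras and Smash Products Satisfying a Polynomial Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
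We characterize the pointed Hopf algebras, over an arbitrary field, which satisfy a polynomial identity. A pointed Hopf algebra $H$ is PI if and only if it is a finitely generated module over the locally finite part $F$ of its adjoint representation and, modulo a nilpotent ideal, acts on $F$ through a finite dimensional algebra. The same criterion holds for semiprime Hopf algebras with bijective antipode. We also determine when a smash product $R\#H$ with a semiprime coefficient ring $R$ is PI.
\end{abstract}

\section*{\sc \normalsize Introduction}

This paper determines which pointed Hopf algebras satisfy a polynomial identity, and which of their smash products with semiprime algebras do. The base field $k$ is arbitrary. We assume neither finite generation, nor chain conditions, nor cocommutativity.

Leroy and Matczuk \cite{LM} proved that an Ore extension $R[x;\sigma,\delta]$ of a prime PI ring, with $\sigma$ injective, is PI exactly when the center of $R$ has finite uniform dimension over its constants. They extended the result to semiprime rings with the ACC on annihilators. Earlier work of Cauchon, Pascaud and Valette, Damiano and Shapiro, and Bergen and Grzeszczuk is described in their introduction.

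For a whole family of automorphisms and skew derivations, the counterpart of an Ore extension is a smash product $R\#H$ with a pointed Hopf algebra $H$. The choices $H=k[x]$ and $H=k[x^{\pm1}]$ give back $R[x;\delta]$ and $R[x^{\pm1};\sigma]$. In this generality the main difficulty is one which a single indeterminate does not show: one has to decide when $H$ itself is PI.

That question has been answered for several families. Passman \cite{P1} showed that a group algebra in characteristic $p\geq 0$ is PI if and only if the group has a subgroup of finite index whose commutator subgroup is a finite $p$-group (trivial if $p=0$). Enveloping algebras were treated by Latyshev and Bahturin (see \cite{BP}), and restricted enveloping algebras by Passman \cite{P2} and Petrogradsky \cite{Pe}. Smash products of enveloping algebras with group algebras were studied by Bahturin and Petrogradsky \cite{BP} and by Kochetov \cite{K1}, who also settled a further class of cocommutative Hopf algebras \cite{K2}. The closest work to ours is that of Bahturin and Witherspoon \cite{BW}. They survey the problem for pointed Hopf algebras, discuss delta sets in this setting, and solve it for a large class of algebras introduced by Andruskiewitsch and Schneider.

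Let $F(H)$ denote the sum of the finite dimensional submodules of the adjoint representation of $H$. Our main result is Theorem \ref{main}:

\medskip\noindent
{\it A pointed Hopf algebra $H$ is PI if and only if $H$ is a finitely generated $F(H)$-module and there is a nilpotent ideal $I$ such that $H$ acts on $F(H)/(F(H)\cap I)$ through a finite dimensional algebra.}
\medskip

\noindent
Passman's theorem follows from it in a few lines (Remark \ref{passman}).

Section 1 collects known results and three elementary lemmas.

In Section 2 we show that the above conditions are sufficient for every Hopf algebra with bijective antipode, and necessary for the semiprime ones (Theorem \ref{semiprime}).

Section 3 deals with pointed Hopf algebras. The main point is to prove that $F(H)$ is large. We first reduce to the case when the group-like elements act locally finitely. We then regard right multiplications as operators normalizing the Heisenberg double of $H$, and apply to this prime ring the ideas of Kharchenko's theory of X-inner actions \cite{Kh} and of the Jacobson--Bourbaki correspondence. Finally we use the polynomial identity to show that the X-inner elements lie in $F(H)$.

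Section 4 returns to coefficient rings. Theorem \ref{smash} reduces the PI property of $R\#H$, for semiprime $R$, to that of $R$ and $H$ and a finiteness condition on the action.

We do not know whether our conditions are necessary for Hopf algebras which are neither pointed nor semiprime, and we obtain no bounds in terms of the degree of the identity.

\section{\sc \normalsize Preliminaries}

Algebras are unital algebras over a field $k$, and $H$ is a Hopf algebra with bijective antipode $S$. Bijectivity is automatic for pointed Hopf algebras \cite[5.2.11]{Mo}. We write $\Delta(h)=h\sw1\ot h\sw2$, omitting the summation sign, $A^+=A\cap\ker\ep$, and $G(H)$ for the group of group-like elements. A left coideal is a subspace $X$ with $\Delta(X)\subseteq H\ot X$. Recall that every finite subset of $H$ lies in a finite dimensional subcoalgebra.

The adjoint action $h\ad x=h\sw1xS(h\sw2)$ makes $H$ an $H$-module algebra, and
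\begin{gather}
hx=(h\sw1\ad x)h\sw2,\qquad xh=h\sw2\,(S^{-1}(h\sw1)\ad x),\label{comm}\\
\Delta(h\ad x)=h\sw1x\sw1S(h\sw3)\ot (h\sw2\ad x\sw2).\label{yd}
\end{gather}
A subspace of $H$ is called \emph{stable} if it is a submodule for this action. Ideals are stable. By \eqref{yd}, $H\ad X$ is a left coideal whenever $X$ is. We put
$$F=F(H)=\{x\in H\mid \dim (H\ad x)<\infty\}.$$
This is a stable subalgebra containing the center, and it is a left coideal by \cite[Theorem 1]{KLNY}.

We say that $H$ \emph{acts finitely} on a module $M$ if the annihilator of $M$ has finite codimension. In that case it coincides with the annihilator of some finite subset of $M$.

We use the following standard facts on PI algebras; see \cite{R} and \cite[Chapter 13]{MR}. The first is due to Regev \cite{Re}, and the last combines theorems of Amitsur \cite{A} and Kaplansky.

\begin{prop}\label{pi}
Let $A$ be a {\rm PI} algebra.
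\begin{enumerate}
\item There is a constant $C$ such that, for all $n$, the multilinear polynomials in $n$ variables define a space of functions on $A$ of dimension at most $C^n$.
\item An algebra which contains $A$ and is finitely generated as a left or right $A$-module is {\rm PI}.
\item Finitely generated nil subalgebras (without unity) of $A$ are nilpotent.
\item If $A$ is semiprime, then it has no nonzero nil ideals, and there is $0\ne z\in Z(A)$ such that $zA$ lies in a finitely generated $Z(A)$-submodule of $A$.
\item If $k$ is algebraically closed and uncountable and $|k|>\dim A$, then the Jacobson radical of $A$ is nil and all simple $A$-modules are finite dimensional.
\end{enumerate}
\end{prop}

The next result is due to Masuoka \cite{Ma}.

\begin{prop}\label{masuoka}
Let $H$ be pointed.
\begin{enumerate}
\item If $A$ is a left or right coideal subalgebra and $A\cap G(H)$ is a group, then $H$ is free as a left and as a right $A$-module.
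\item The map $A\mapsto A^+H$ is a bijection from the left coideal subalgebras as in $(1)$ onto the right ideals which are coideals. Moreover $A=\{a\in H\mid a\sw1\ot\overline{a\sw2}=a\ot\bar1\}$, where the bar denotes classes modulo $A^+H$.
\end{enumerate}
\end{prop}

Our first lemma allows us to cancel a nonzero element, even a nilpotent one, in front of a coideal.

\begin{lemma}\label{cancel}
Let $0\ne c\in H$, let $T$ be a finite dimensional subcoalgebra containing $c$, and let $X,U$ be left coideals.
\begin{enumerate}
\item If $cX\subseteq U$, then $X\subseteq S(T)U$.
\item If $Xc\subseteq U$, then $X\subseteq US^{-1}(T)$. In particular, if $Xc$ is finite dimensional, then so is $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). For $x\in X$ we have
$$c\sw1\ot c\sw2x=\Delta(cx\sw2)\,(S^{-1}(x\sw1)\ot1)\in H\ot U.$$
Hence $c\sw1\ot c\sw2\ot c\sw3x\in T\ot T\ot U$, and $c\ot x=c\sw1\ot S(c\sw2)c\sw3x$ belongs to $T\ot S(T)U$.

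(2). Similarly $c\sw1\ot xc\sw2=(S(x\sw1)\ot1)\Delta(x\sw2c)\in H\ot U$. Hence $c\ot x=c\sw1\ot xc\sw3S^{-1}(c\sw2)$ belongs to $T\ot US^{-1}(T)$.
\end{proof}

Polynomial identities will enter through the sparse identities of Amitsur and Regev, in the following form.

\begin{lemma}\label{pivot}
Let $A$ be a {\rm PI} algebra and $X$ a nonzero subspace of $A$.
\begin{enumerate}
\item For some $m$ and some $\alpha_\pi\in k$ with $\alpha_{\rm id}=1$, the algebra $A$ satisfies
\begin{equation}\label{sparse}
\sum_{\pi\in S_m}\alpha_\pi\, y_0x_{\pi(1)}y_1x_{\pi(2)}\cdots y_{m-1}x_{\pi(m)}y_m=0 .
\end{equation}
\item There are $0\ne c\in A$, finitely many $t_j\in X$ and linear maps $w_j\colon X\to A$ such that $cyx=\sum_jw_j(x)\,y\,t_j$ for all $x\in X$, $y\in A$.
\item There are $0\ne c\in A$, finitely many $t_j\in X$ and linear maps $w_j\colon X\to A$ such that $xyc=\sum_jt_j\,y\,w_j(x)$ for all $x\in X$, $y\in A$.
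\end{enumerate}
\end{lemma}
\begin{proof}
(1). Apply Proposition \ref{pi}(1) with $m!>C^{2m+1}$, and renumber the variables $x_i$.

(2). Let $m$ be minimal such that a relation \eqref{sparse} with $\alpha_{\rm id}=1$ holds for all $x_i\in X$ and $y_i\in A$. As $X\neq0$, we have $m\geq2$. The terms with $\pi(m)=m$ add up to $\Phi\, x_my_m$, where $\Phi$ is an expression of the same shape in $x_1,\dots,x_{m-1},y_0,\dots,y_{m-1}$. By minimality, these variables can be given values for which $c=\Phi$ is nonzero. Now replace $y_{m-1}$ by $y_{m-1}y$, and put $x_m=x$ and $y_m=1$. The terms with $\pi(m)=m$ give $cyx$, and those with $\pi(m)=j<m$ give an expression $-w_j(x)yx_j$.

(3) is (2) for the opposite algebra.
\end{proof}

The last lemma is a linear version of the separation lemma for permutation groups which goes back to B.~H.~Neumann \cite{N}.

\begin{lemma}\label{neumann}
Let $G$ be a group, $M$ a $kG$-module and $U\subseteq M$ a finite dimensional subspace. There is $g\in G$ such that $gU\cap U$ lies in a finite dimensional submodule.
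\end{lemma}
\begin{proof}
For a finite dimensional subspace $W\supseteq U$ put $d(W)=\min_{g}\dim(gU\cap W)$. This is at most $\dim U$, so we can choose $W$ with $d(W)$ maximal. Take a finite set $\Sigma\subseteq G$ containing $1$ such that $\bigcap_{s\in\Sigma}sW$ is the submodule $W_0=\bigcap_{s\in G}sW$. Let $W'=\sum_{s\in\Sigma}sW$. There is $g$ with $\dim(gU\cap W')\leq d(W)$. For $s\in\Sigma$, the subspace $gU\cap sW$ of $gU\cap W'$ has dimension at least $d(W)$, so the two are equal. Therefore $gU\cap U\subseteq gU\cap W'\subseteq W_0$.
\end{proof}

\section{\sc \normalsize Semiprime Hopf Algebras}

We begin with two results which hold for any $H$. The first is proved by counting multilinear functions, as in Regev's proof of the tensor product theorem \cite{Re}.

\begin{prop}\label{sufficient}
Let $A$ be a stable left coideal subalgebra of $H$ and $I$ a nilpotent ideal of $H$. Suppose that $H$ is a finitely generated left $A$-module and acts finitely on $A/(A\cap I)$. Then $H$ is {\rm PI}.
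\end{prop}
\begin{proof}
Let $e_1,\dots,e_n$ be a basis of $H$ modulo the annihilator of $A/(A\cap I)$. For $x,y\in A$, formula \eqref{comm} gives $yx=x\sw2(S^{-1}(x\sw1)\ad y)$, and $\Delta(x)\in H\ot A$. Hence there are linear maps $\beta_i\colon A\to A$ such that
\begin{equation}\label{twisted}
yx\equiv\sum_{i=1}^n\beta_i(x)\,(e_i\ad y)\pmod I\qquad\mbox{for all }x,y\in A.
\end{equation}
We claim that, for $\pi\in S_N$ and $h_1,\dots,h_N\in H$, the function $A^N\to H/I$ given by $(h_1\ad x_{\pi(1)})\cdots(h_N\ad x_{\pi(N)})$ is a linear combination of the $n^{2N}$ functions
$$\beta_{i_1}(e_{j_1}\ad x_1)\cdots\beta_{i_N}(e_{j_N}\ad x_N).$$
Indeed, we may assume that each $h_l$ is one of the $e_j$. Write the product as $u\,(e_j\ad x_1)\,v$. By \eqref{twisted} it is congruent to $\sum_i\beta_i(e_j\ad x_1)(e_i\ad u)v$. As $H$ is a module algebra, $(e_i\ad u)v$ is a linear combination of products of the original kind in $x_2,\dots,x_N$. The claim follows by induction on $N$.

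If $N!>n^{2N}$, the monomials $x_{\pi(1)}\cdots x_{\pi(N)}$ are therefore linearly dependent as functions $A^N\to H/I$. Thus $A/(A\cap I)$ is PI. Since $I$ is nilpotent, $A$ is PI, and so is $H$ by Proposition \ref{pi}(2).
\end{proof}

For the second result, fix an uncountable algebraically closed field $K\supseteq k$ with $|K|>\dim_kH$, and put $H'=H\ot K$. Let $\fr$ be the intersection of all ideals of finite codimension in $H'$. It is the annihilator of the finite dual of $H'$, so it is a Hopf ideal, and $S(\fr)=\fr$. If $H$ is PI, then $\fr$ is nil by Proposition \ref{pi}(5).

\begin{lemma}\label{ideal}
Suppose that $H$ is {\rm PI}. There are an element $0\ne c\in H$ and an ideal $I$ of $H$ such that:
\begin{enumerate}
\item $H$ acts finitely on $F/(F\cap I)$;
\item $IX=0$, where $X$ is the left $H'/\fr$-subcomodule of $H'$ generated by $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
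Apply Lemma \ref{pivot}(3) to the subspace $F$ of $H$. It yields $c\neq0$ and $t_j\in F$ such that
$$(h\ad x)\,yc=\sum_j(h\ad t_j)\,y\,w_j(x)\qquad\mbox{for }h,y\in H,\ x\in F.$$
The annihilator $J$ of the submodule generated by the $t_j$ has finite codimension, and $(J\ad F)Hc=0$. Put $J'=J\ot K$ and $F'=F\ot K$.

Let $T\subseteq H'$ be a finite dimensional subcoalgebra containing $c$, and choose an ideal $\fm$ of finite codimension in $H'$ with $\fm\cap T=\fr\cap T$. Let $V=H'/S^{-1}(\fm)$, let $I'$ be the annihilator of the left $H'$-module $V\ot H'c$, and put $I=I'\cap H$. Here and below, tensor products of $K$-spaces are taken over $K$.

(1). Let $h\in H'$ and $x\in F'$. Since $\Delta(x)\in H'\ot F'$, formula \eqref{yd} shows that the action of $h\ad x$ on $V\ot H'c$ depends on $h$ only through the image of $h\sw1\ot h\sw2\ot h\sw3$ in the finite dimensional algebra
$$H'/S^{-1}(\fm)\ot H'/J'\ot H'/S^{-2}(\fm).$$
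So $H'$ acts finitely on $M=F'/(F'\cap I')$. The annihilator of $M$ is that of a finite subset, which lies in the image of $U\ot K$ for a finite dimensional submodule $U$ of $F$. The annihilator of $U$ in $H$ has finite codimension and kills $M$. Hence it kills $F/(F\cap I)$.

(2). If $a\in I'$, then $\overline{a\sw1}\ot a\sw2c=0$ in $V\ot H'$, and so
$$\overline{a\sw1}\ot a\sw2c\sw1\ot a\sw3c\sw2=0.$$
Apply to the first two factors the map $V\ot H'\to H'/\fm$, $\bar u\ot v\mapsto\overline{S(u)v}$. We obtain $\overline{c\sw1}\ot ac\sw2=0$ in $H'/\fm\ot H'$. By the choice of $\fm$, the same equality holds in $H'/\fr\ot H'$. This means that $aX=0$.
\end{proof}

\begin{theorem}\label{semiprime}
Let $H$ be a semiprime Hopf algebra with bijective antipode. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is {\rm PI}.
\item $H$ is a finitely generated left $F(H)$-module and acts finitely on $F(H)$.
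\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$ is a special case of Proposition \ref{sufficient}.

$(1)\Rightarrow(2)$. By Proposition \ref{pi}(4), there are $z\neq0$ and a finite dimensional subcoalgebra $T$ containing $z$ such that $zH\subseteq Z(H)T\subseteq FT$. The space $FT$ is a left coideal, so Lemma \ref{cancel} gives $H=S(T)FT$. By \eqref{comm}, $S(T)F\subseteq FS(T)$. Thus $H=F\cdot S(T)T$ is finitely generated over $F$.

Let $c$, $I$ and $X$ be as in Lemma \ref{ideal}. Since $\fr\cap H$ is a nil ideal of $H$, it is zero, and $c\notin\fr$. The image of $X$ in $H'/\fr$ is therefore a nonzero left coideal. It contains an element $x$ with $\ep(x)=1$, and then $x\sw2S^{-1}(x\sw1)=1$. Hence $XH'+\fr=H'$. As $\fr$ is nil, $XH'=H'$. Now $IX=0$ forces $I=0$.
\end{proof}

\section{\sc \normalsize Pointed Hopf Algebras}

In this section $H$ is pointed and $G=G(H)$. We let $H_G$ be the set of all $x\in H$ such that $kG\ad x$ is finite dimensional. Conjugation by an element of $G$ is a Hopf algebra automorphism. So the subcoalgebra generated by a finite dimensional $G$-submodule is again such a submodule, and it follows that $H_G$ is a Hopf subalgebra.

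\begin{lemma}\label{group}
If $H$ is {\rm PI}, then $H$ is a finitely generated left $H_G$-module.
\end{lemma}
\begin{proof}
For each finite dimensional subspace $U$ of $H$, Lemma \ref{neumann} provides $g_U\in G$ with $g_UUg_U^{-1}\cap U\subseteq H_G$. Choose an ultrafilter on the set of these subspaces which contains all the sets $\{U\mid U\supseteq U_0\}$. Let ${}^*k$ and ${}^*H$ be the corresponding ultrapowers, and let $\gamma\in{}^*H$ be the class of $(g_U)$.

The algebra $E=H\ot{}^*k$ embeds in ${}^*H$. Its image consists of the classes of families which lie in a fixed finite dimensional subspace of $H$. Let $\widetilde H$ be the ${}^*k$-subalgebra generated by $E$ and $\gamma^{\pm1}$. The natural map ${}^*H\ot_{{}^*k}{}^*H\to{}^*(H\ot H)$ is injective, so the ultrapowers of $\Delta$, $\ep$ and $S$ make $\widetilde H$ a Hopf algebra over ${}^*k$, with $\gamma$ group-like. It is generated by pointed subcoalgebras, so it is pointed. Both $E$ and $E'=\gamma E\gamma^{-1}$ are Hopf subalgebras.

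Suppose that $x=(x_U)$ and $\gamma x\gamma^{-1}$ both belong to $E$. For almost all $U$ we have $g_Ux_Ug_U^{-1}\in g_UUg_U^{-1}\cap U$, whence $x_U\in H_G$. Therefore
\begin{equation}\label{meet}
\gamma^{-1}(E\cap E')\gamma\subseteq H_G\ot{}^*k.
\end{equation}

Apply Lemma \ref{pivot}(2) with $A=X=H$, and substitute $y=\gamma$. This gives $cE'\subseteq ET'$, where $0\ne c\in H$ and $T'$ is a finite dimensional subcoalgebra of $E'$. By Lemma \ref{cancel}, $E'\subseteq ET'$. Hence the kernel of the map $E'\to\widetilde H/E^+\widetilde H$ has finite codimension. This kernel is a right ideal and a coideal. By Proposition \ref{masuoka}(2), applied to $\widetilde H$ and then to $E'$, it equals $(E\cap E')^+E'$. By Proposition \ref{masuoka}(1), $E'$ is a free left $(E\cap E')$-module of finite rank. In view of \eqref{meet}, $E$ is finitely generated over $H_G\ot{}^*k$, and the lemma follows.
\end{proof}

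We next introduce a prime ring of operators on $H$. Let $L_a$ and $R_a$ denote left and right multiplication by $a\in H$, and let $*$ denote the convolution product. For a linear map $f\colon H\to H$ and $a,x,y\in H$ put
$$\widehat f(y)=f(y\sw1)y\sw2,\qquad (a\cdot f)(y)=f(ya),\qquad\theta_x(y)=y\ad x.$$
The map $f\mapsto\widehat f$ is a bijection of ${\rm End}_k(H)$, with inverse $u\mapsto u*S$. Direct computation gives
\begin{gather}
R_x\widehat f=\widehat{f*\theta_x},\qquad \widehat fR_x=R_{x\sw2}\,\widehat{x\sw1\cdot f},\label{rules}\\
a\cdot(f*\theta_x)=(a\sw1\cdot f)*\theta_{a\sw2\ad x}.\label{transl}
\end{gather}

Let $\HH$ be the set of operators $\widehat f$ with $f$ of finite rank. It is spanned by the products $L_a\widehat\phi$ with $a\in H$ and $\phi\in H^*$, and it is a subalgebra of ${\rm End}_k(H)$, the Heisenberg double of $H$. On a finite dimensional subcoalgebra, any linear operator agrees with an element of $\HH$. So $\HH$ is a dense ring of linear transformations of $H$. Consequently every nonzero ideal of $\HH$ is dense, and $\HH$ is prime. By \eqref{rules}, the map $u\mapsto u^g=R_g^{-1}uR_g$ is an automorphism of $\HH$ for each $g\in G$.

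The X-inner elements in our setting form the subspace
$$B=\{a\in H\mid R_a\fa\subseteq\HH\mbox{ for some nonzero ideal }\fa\mbox{ of }\HH\}.$$
To study $B$, we call an equality $\sum_lR_{x_l}u_l=0$, with $x_l\in H$ and $u_l\in\HH$, a \emph{relation}. We call $\sum_lu_l(1)\ot x_l$ its \emph{value}. The values of all relations form a subspace $\NN$ of $H\ot H$.

A \emph{flag} is a linearly independent sequence $x_1,\dots,x_n$ in $H$ such that
$$\Delta(x_l)\in g_l\ot x_l+H\ot X_{l-1}\qquad\mbox{with }g_l\in G,$$
where $X_l$ is the span of $x_1,\dots,x_l$. Since $H$ is pointed, a flag can be extended to a flag spanning any finite dimensional left coideal which contains it. By \eqref{rules}, for $v,u_l\in\HH$ we have
\begin{equation}\label{triang}
v\sum_lR_{x_l}u_l=\sum_lR_{x_l}u_l',\qquad\mbox{where }u'_l\in v^{g_l}u_l+\sum_{i>l}\HH u_i .
\end{equation}
It follows that $\fa_l=\{u\in\HH\mid R_{x_l}u\in R_{X_{l-1}}\HH\}$ is an ideal of $\HH$. We say that $x_l$ is \emph{free} if $\fa_l=0$. This property is not affected by extending the flag.

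\begin{lemma}\label{leading}
Let $x_1,\dots,x_j$ be a flag. If $\sum_{l\leq j}a_l\ot x_l\in\NN$ and $a_j\ne0$, then $x_j$ is not free.
\end{lemma}
\begin{proof}
After extending the flag, we have a relation $\sum_{l\leq r}R_{x_l}u_l=0$ such that $u_j(1)\neq0$ and $u_l(1)=0$ for $l>j$. Choose a relation with these properties and with $r$ minimal. If $r=j$, then $0\ne u_j\in\fa_j$ and we are done.

Suppose that $r>j$. Then $u_r\neq0$ and $u_r(1)=0$. For $w\in\HH$, define $v\in\HH$ by $v^{g_r}=u_rw$. As $w$ varies, $v^{g_j}$ runs through a nonzero right ideal of $\HH$. By density, we can choose $w$ so that $v^{g_j}u_j(1)\neq0$. Let $u_l'$ be as in \eqref{triang} and put $u''_l=u'_l-u_lwu_r$. Then $\sum_lR_{x_l}u''_l=0$ and $u''_r=0$. For $l\geq j$ we have $u_l''(1)=v^{g_l}u_l(1)$, which is nonzero for $l=j$ and zero for $l>j$. This contradicts the minimality of $r$.
\end{proof}

\begin{lemma}\label{inner}
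With the above notation:
\begin{enumerate}
\item Let $t_1,\dots,t_s$ be the free members of a flag spanning $X$. For each $x\in X$ there are $a_i\in B$ such that $x=\sum_ia_it_i$ and $1\ot x-\sum_ia_i\ot t_i\in\NN$.
\item $B$ is a stable left coideal.
\item If $H$ is {\rm PI}, then $H=BX_0$ for a finite dimensional subspace $X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). By the definition of freeness, the sum $\sum_iR_{t_i}\HH$ is direct and each $R_{t_i}$ is injective. Let $\fa$ be the product of the nonzero ideals $\fa_l$, taken in decreasing order of $l$. Then $\fa\neq0$, and $R_X\fa\subseteq\sum_iR_{t_i}\HH$ by induction on the length of the flag. So for $u\in\fa$ we can write uniquely
\begin{equation}\label{coeff}
R_xu=\sum_iR_{t_i}q_i(u),\qquad q_i(u)\in\HH.
\end{equation}
Left and right multiplications commute, so uniqueness gives $q_i(L_zuv)=L_zq_i(u)v$ for $z\in H$ and $v\in\HH$. If $u(1)=0$, then \eqref{coeff} shows that $\sum_iq_i(u)(1)\ot t_i\in\NN$. By Lemma \ref{leading}, $q_i(u)(1)=0$ for all $i$.

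Fix $u_0\in\fa$ with $u_0(1)=1$ and put $a_i=q_i(u_0)(1)$. For $u\in\fa$ and $y\in H$, the element $uL_y-L_{u(y)}u_0$ of $\fa$ vanishes at $1$. Hence $q_i(u)(y)=u(y)a_i$, that is, $q_i(u)=R_{a_i}u$. Thus $a_i\in B$. The two remaining assertions follow from \eqref{coeff} with $u=u_0$.

(2). We first show that
\begin{equation}\label{test}
B=\{a\in H\mid 1\ot a-a\ot1\in\NN\}.
\end{equation}
If $R_a\fa\subseteq\HH$, take $u\in\fa$ with $u(1)=1$. The relation $R_au-R_1(R_au)=0$ has value $1\ot a-a\ot1$. Conversely, suppose that this tensor lies in $\NN$. Apply (1) to $x=a$ and a flag which begins with $1$, so that $t_1=1$. Then $a\ot t_1-\sum_ia_i\ot t_i\in\NN$, and Lemma \ref{leading} gives $a=a_1\in B$.

Compose a relation of value $\sum_l b_l\ot x_l$ on the left with $\widehat\phi$, where $\phi\in H^*$. By \eqref{rules}, we get a relation of value
$$\sum_l\phi(b_{l(1)}x_{l(1)})\,b_{l(2)}\ot x_{l(2)}.$$
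For the value $1\ot a-a\ot1$ this shows, by \eqref{test}, that $\phi(a\sw1)a\sw2\in B$ whenever $a\in B$. So $B$ is a left coideal.

Now let $R_a\fa\subseteq\HH$ and $h\in H$. By density, there is $\widehat f\in\fa$ which is the identity on a subcoalgebra $Y$ containing $h$. Then $f(y)=\ep(y)1$ for $y\in Y$. The map $f'=f*\theta_a$ has finite rank, and $f'(h)=h\ad a$. By \eqref{rules} and \eqref{transl},
$$R_{h\sw2\ad a}\,\widehat{h\sw1\cdot f}-R_1\,\widehat{h\cdot f'}=0.$$
This relation has value $1\ot(h\ad a)-(h\ad a)\ot1$. Hence $h\ad a\in B$.

(3). By Lemma \ref{pivot}(2), there are $c\neq0$ and a finite dimensional left coideal $X_0$ such that $R_xL_c\in R_{X_0}\HH$ for all $x\in H$. When a flag spanning $X_0$ is extended, none of the new members is free. So (1) gives $H=BX_0$.
\end{proof}

In general $B$ is larger than $F$; for example, $B=H$ for every group algebra. The following lemma is the second place where we need the action of $G$.

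\begin{lemma}\label{integral}
If $H$ is {\rm PI} and $H=H_G$, then $B\subseteq F$.
\end{lemma}
\begin{proof}
Lemma \ref{pivot}(3), applied to the subspace $B$, gives $c\neq0$ and $t_j\in B$ such that
\begin{equation}\label{thetac}
\theta_b(y)\,c=\sum_j\theta_{t_j}(y)\,w_j(b)\qquad\mbox{for }b\in B,\ y\in H.
\end{equation}
Call a map $f\colon H\to H$ of finite rank a \emph{denominator} if the map $y\mapsto(f*\theta_b)(y)\,c$ has finite rank for every $b\in B$.

Choose a nonzero ideal $\fa$ with $R_{t_j}\fa\subseteq\HH$ for all $j$, and $\widehat f\in\fa$ with $f(1)=1$. By \eqref{rules}, each $f*\theta_{t_j}$ has finite rank. So $f$ is a denominator by \eqref{thetac}. For $a\in H$, formula \eqref{transl} gives
$$(a\cdot f)*\theta_b=a\sw1\cdot(f*\theta_{S(a\sw2)\ad b}).$$
As $B$ is stable, $a\cdot f$ is a denominator too. Let $V=f(H)$, a finite dimensional space containing $1$. Since $(a\cdot f)(1)=f(a)$, there are denominators $f_1,\dots,f_n\colon H\to V$ whose values at $1$ form a basis of $V$.

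Consider the homomorphism of right $H$-comodules
$$\Psi\colon H^n\to V\ot H,\qquad (y_1,\dots,y_n)\mapsto\sum_if_i(y_{i(1)})\ot y_{i(2)}.$$
Let $D\subseteq H$ be an injective hull of the right comodule $k1$. The map $\Psi$ takes the socle of $D^n$ bijectively onto $V\ot1$. So $Z=\Psi(D^n)$ is an injective comodule with socle $V\ot1$. For $g\in G$, the comodule $Z(1\ot g)$ is then injective with socle $V\ot g$. The sum of these comodules is direct, hence injective. As $H$ is pointed, it contains the socle of $V\ot H$. Therefore
\begin{equation}\label{cover}
V\ot H=\bigoplus_{g\in G}Z(1\ot g).
\end{equation}

For $b\in B$ define $\Theta_b\colon V\ot H\to H$ by $\Theta_b(v\ot y)=v\,(y\ad b)\,c$. The space $\Theta_b(Z)$ is finite dimensional, because the $f_i$ are denominators. By \eqref{cover}, the image of $\Theta_b$ is $\sum_{g}\Theta_{g\ad b}(Z)$. This is finite dimensional, because $kG\ad b$ is. Taking $v=1$, we see that $(H\ad b)c$ is finite dimensional for every $b\in B$.

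Finally, each element of $B$ lies in a finite dimensional left coideal $X\subseteq B$. Then $H\ad X$ is a left coideal and $(H\ad X)c$ is finite dimensional. By Lemma \ref{cancel}(2), $X\subseteq F$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $H$ be a pointed Hopf algebra over an arbitrary field. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is {\rm PI}.
\item $H$ is a finitely generated left $F(H)$-module, and $H$ acts finitely on $F(H)/(F(H)\cap I)$ for some nilpotent ideal $I$ of $H$.
\item There are a stable left coideal subalgebra $A$ and a nilpotent ideal $I$ of $H$ such that $H$ is a finitely generated left $A$-module and acts finitely on $A/(A\cap I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ is Proposition \ref{sufficient}.

$(1)\Rightarrow(2)$. By Lemma \ref{group}, $H=H_GT$ with $T$ finite dimensional. Applying the antipode, we get $H=S(T)H_G$, whence $F(H_G)\subseteq F(H)$. The Hopf algebra $H_G$ is pointed and PI, and its group-like elements act on it locally finitely. Lemmas \ref{inner}(3) and \ref{integral}, applied to $H_G$, give $H_G=F(H_G)X_0$ with $X_0$ finite dimensional. Thus $H=F(H)X_0T$.

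It remains to show that the ideal $I$ of Lemma \ref{ideal} is nilpotent. We keep the notation of that lemma. The coalgebra $H'/\fr$ is pointed, and its group-like elements are the images of those of $H'$ \cite[5.3.5]{Mo}. So the comodule $X$ contains an element $x\neq0$ with $\overline{x\sw1}\ot x\sw2=\bar g\ot x$ for some $g\in G$. The element $b=xg^{-1}$ satisfies $Ib=0$ and belongs to
$$P=\{a\in H'\mid\overline{a\sw1}\ot a\sw2=\bar1\ot a\}.$$
This is a right coideal subalgebra of $H'$ with $P^+\subseteq\fr$.

Let $P_0\subseteq P$ be the subalgebra generated by a finite dimensional right coideal containing $b$. Then $P_0^+$ is finitely generated and nil, so it is nilpotent by Proposition \ref{pi}(3). Hence $P_0$ is a finite dimensional local right coideal subalgebra. Its group-like elements form a finite submonoid of $G$, that is, a subgroup. By Proposition \ref{masuoka}(1), $H'$ is a free right $P_0$-module. The left annihilator of $b$ in $P_0$ is contained in $P_0^+$, so its left annihilator in $H'$ is contained in $H'P_0^+$. Thus the ideal $I_K=I\ot K$ of $H'$ lies in $H'P_0^+$. By induction, $I_K^{\,n}\subseteq H'(P_0^+)^n$ for all $n$. Therefore $I$ is nilpotent.
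\end{proof}

By \eqref{twisted}, a pointed PI Hopf algebra is thus a finite module over a subalgebra which, modulo a nilpotent ideal, is commutative up to a twist by finitely many operators. For group algebras this is the classical description.

\begin{remark}\label{passman}
Let $H=kG$ be PI and let $p={\rm char}\,k$. Here $F(H)$ is the group algebra of the subgroup $\Delta(G)$ of elements with finitely many conjugates. So $\Delta(G)$ has finite index. The subgroup $P=\{g\in G\mid g-1\in I\}$ has a nilpotent augmentation ideal, so it is a finite $p$-group, trivial if $p=0$. The annihilator of $F/(F\cap I)$ is that of finitely many elements of $\Delta(G)$. Their centralizer $C$ has finite index in $G$ and acts trivially on $F/(F\cap I)$. Hence $C\cap\Delta(G)$ is a subgroup of finite index whose commutator subgroup lies in $P$. This is Passman's condition.
\end{remark}

The following examples explain the form of Theorem \ref{main}.

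\begin{example}
(1). Let ${\rm char}\,k=0$, let $V$ be an infinite dimensional vector space, and let $H=\Lambda(V)\#k\langle g\rangle$, where $g^2=1$, $gv=-vg$ and $\Delta(v)=v\ot1+g\ot v$ for $v\in V$. For $a\in\Lambda(V)$ we have $v\ad a=0$ and $v\ad(ag)=2vag$. So $F(H)=\Lambda(V)$, which is not a Hopf subalgebra, and $H$ acts on it through $k\langle g\rangle$. Thus $H$ is PI. It satisfies no standard identity, so it is not a finite module over any commutative subalgebra.

(2). Let $H$ be the group algebra of an infinite extraspecial $p$-group in characteristic $p$. It is PI and $F(H)=H$. It does not act finitely on itself, for otherwise the argument of Remark \ref{passman} would show that the center of the group has finite index. So the ideal $I$ cannot be omitted.

(3). Let ${\rm char}\,k=p>2$, and suppose that $\lambda\in k^*$ is not a root of unity. Let $H=u(\mathfrak{sl}_2)\#k[t^{\pm1}]$, where $t$ is group-like, $tet^{-1}=\lambda e$ and $tft^{-1}=\lambda^{-1}f$. Then $H$ is PI and $F(H)=H$. As $[e,f]$ is not nilpotent, $e$ lies in no nilpotent ideal $I$. So $t$ acts on $H/I$ with infinite order. Thus the finite dimensional algebra through which $H$ acts cannot be required to be a quotient Hopf algebra.
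\end{example}

\section{\sc \normalsize Semiprime Coefficient Ring}

Let $R$ be a left $H$-module algebra which is PI, and let $P$ be a prime ideal of $R$. By Posner's theorem, the quotient ring $Q_P$ of $R/P$ is simple and finite dimensional over its center $K_P$, and it is spanned over $K_P$ by $R/P$. For $r\in R$ define $\tau_r\colon H\to Q_P$ by $\tau_r(h)=h\cdot r+P$. Let $\Lambda_P$ be the $K_P$-span of all the maps $\tau_r$, and put $d_P=\dim_{K_P}\Lambda_P$.

If $R$ is a field, then $d_0$ is the dimension of the image of $R\#H$ in ${\rm End}_k(R)$. By the Jacobson--Bourbaki theorem, this is the degree of $R$ over its field of invariants. So the numbers $d_P$ play the role of the uniform dimension used in \cite{LM}.

\begin{theorem}\label{smash}
Let $R$ be a semiprime $H$-module algebra and $\mathcal P$ a set of prime ideals of $R$ with zero intersection. The following conditions are equivalent:
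\begin{enumerate}
\item $R\#H$ is {\rm PI}.
\item $R$ and $H$ are {\rm PI}, and the numbers $d_P$, $P\in\mathcal P$, are finite and bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The subalgebras $R$ and $H$ are PI. The algebra $R\#H$ satisfies an identity \eqref{sparse}, and $h\sw1rS(h\sw2)=h\cdot r$ in $R\#H$. Hence
$$\sum_\pi\alpha_\pi\,a_0(h_1\cdot r_{\pi(1)})a_1\cdots a_{m-1}(h_m\cdot r_{\pi(m)})a_m=0$$
for all $a_i,r_i\in R$ and $h_i\in H$. Reduce modulo $P$ and extend scalars to a splitting field $L$ of $Q_P$. By linearity, we may take matrix units for the $a_i$. We obtain
$$\sum_\pi\alpha_\pi\lambda_1(r_{\pi(1)})\cdots\lambda_m(r_{\pi(m)})=0$$
for all $r_i\in R\ot L$ and all $\lambda_i$ in the $L$-span of the functionals which send $r$ to a matrix entry of $\tau_r(h)$, $h\in H$. This span has dimension $d_P$. If $d_P\geq m$, we can arrange that $\lambda_i(r_j)=\delta_{ij}$, which contradicts $\alpha_{\rm id}=1$. So $d_P<m$.

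$(2)\Rightarrow(1)$. The convolution algebra ${\rm Hom}_k(H,Q_P)$ is an $H$-module algebra under $(a\cdot f)(h)=f(ha)$, and $r\mapsto\tau_r$ is a homomorphism of $H$-module algebras. Thus $\Lambda_P$ is an $H$-module subalgebra, in which $K_P$ is central and invariant. Since $\tau_r(1)=r+P$, the homomorphism
$$R\#H\to\prod_{P\in\mathcal P}\Lambda_P\#H$$
is injective. The algebra $\Lambda_P\#H$ is a free right $(K_P\ot H)$-module of rank $d_P$, so it embeds in $M_{d_P}(K_P\ot H)$. If $d$ is a bound for the $d_P$, it therefore satisfies all multilinear identities of the PI algebra $M_d(H)$. Hence so does $R\#H$.
\end{proof}

Theorems \ref{semiprime}, \ref{main} and \ref{smash} together give the following.

\begin{corollary}
Let $H$ be pointed or semiprime, and let $R$ be a semiprime {\rm PI} $H$-module algebra. Then $R\#H$ is {\rm PI} if and only if:
\begin{enumerate}
\item $H$ is a finitely generated left $F(H)$-module;
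\item $H$ acts finitely on $F(H)/(F(H)\cap I)$ for some nilpotent ideal $I$;
\item the numbers $d_P$, for $P$ a minimal prime ideal of $R$, are finite and bounded.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{A} S.~A. Amitsur, Algebras over infinite fields, Proc. Amer. Math. Soc. 7 (1956), 35--48.

\bibitem{BP} Yu. Bahturin, V. Petrogradsky, Polynomial identities in smash products, J. Lie Theory 12 (2002), 369--395.

\bibitem{BW} Yu. Bahturin, S. Witherspoon, Delta sets and polynomial identities in pointed Hopf algebras, arXiv:2101.09767.

\bibitem{Kh} V.~K. Kharchenko, \emph{Automorphisms and Derivations of Associative Rings}, Kluwer, 1991.

\bibitem{K1} M.~V. Kochetov, Identities in the smash product of the universal envelope of a Lie superalgebra and a group algebra, Sb. Math. 194 (2003), 89--103.

\bibitem{K2} M.~V. Kochetov, PI Hopf algebras of prime characteristic, J. Algebra 262 (2003), 77--98.

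\bibitem{KLNY} S. Kolb, M. Lorenz, B. Nguyen, R. Yammine, On the adjoint representation of a Hopf algebra, Proc. Edinb. Math. Soc. 63 (2020); arXiv:1905.03020.

\bibitem{LM} A. Leroy, J. Matczuk, Ore extensions satisfying a polynomial identity, arXiv:0707.0173.

\bibitem{Ma} A. Masuoka, On Hopf algebras with cocommutative coradicals, J. Algebra 144 (1991), 451--466.

\bibitem{MR} J.~C. McConnell, J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.

\bibitem{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{N} B.~H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{P1} D.~S. Passman, Group rings satisfying a polynomial identity, J. Algebra 20 (1972), 103--117.

\bibitem{P2} D.~S. Passman, Enveloping algebras satisfying a polynomial identity, J. Algebra 134 (1990), 469--490.

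\bibitem{Pe} V.~M. Petrogradsky, Existence of identities in the restricted enveloping algebra, Math. Notes 49 (1991), 60--66.

\bibitem{Re} A. Regev, Existence of identities in $A\otimes B$, Israel J. Math. 11 (1972), 131--152.

\bibitem{R} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\end{thebibliography}

\end{document}
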